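\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ran}{ran}
\newcommand{\NN}{\mathbb N}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\barr}{\xrightarrow[\textmd{ind}]{\textmd{bal}}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{obs}[prop]{Observation}
\newtheorem{prob}[prop]{Problem}
\newtheorem{tclaim}{Claim}[prop]
\newtheorem*{repA}{Theorem \ref{char}}
\newtheorem*{repB}{Corollary \ref{two}}
\newtheorem*{repC}{Theorem \ref{basis}}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\title{The minimal balanced colourings of Henson's graphs}
\author{Claude}
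\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine what must occur in Henson's universal homogeneous $K_n$-free graph $H_n$ when its vertices are split into finitely many infinite classes. For two classes, a countable $K_n$-free graph with vertex partition $A,B$ always has an induced copy with $A$ and $B$ in different classes if and only if one of its two parts is independent and contains only finitely many neighbours of each vertex. This answers a question of Laflamme, Aranda Lopez, Soukup and Woodrow. We prove the corresponding characterization for $m$ parts, with the optimal number of classes. Finally, for every $r$, we give a finite list of colourings of $H_n$ with $r$ infinite classes so that every such colouring contains a member of the list, and no member contains another.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that the vertices of Henson's countable universal homogeneous $K_n$-free graph $H_n$ are coloured with finitely many colours, and that the colouring is \emph{balanced}, i.e.\ each colour is used infinitely often. Which coloured graphs are we certain to find? For patterns in a single colour the answer is classical: some colour class contains a copy of $H_n$, by P. Komj\'ath and V. R\"odl \cite{KR} for $n=3$ and by M. El-Zahar and N. Sauer \cite{ES} in general. Patterns in several colours are harder to control, because some of the classes may be very sparse.

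This question was taken up by C. Laflamme, A. Aranda Lopez, D. T. Soukup and R. Woodrow \cite{LASW} (see also the journal article \cite{ALSW}; our references follow the numbering of \cite{LASW}). Let $G$ be an \emph{$m$-coloured graph}, that is, a countable graph with its vertices partitioned into sets $A_0,\dots,A_{m-1}$. Extending their notation, we write
$$H_n\barr(G)^1_r$$
if for every balanced $r$-colouring of $H_n$ there is an induced copy of $G$ in which the sets $A_i$ are contained in $m$ distinct colour classes. Let $\dr(n,m)$ be the least $r$ so that every digraph on $r$ vertices contains a transitive tournament of size $n$ or an independent set of size $m$; these numbers go back to P. Erd\H os and R. Rado \cite{ER}.

It is shown in \cite[Theorem 4.3]{LASW} that for the edgeless graph with $m$ infinite parts, the relation first holds at $r=\dr(n,m-1)+1$. The case $m=2$ settled a conjecture of S. Thomass\'e. For $m=r=2$, the relation is also proved for one particular partition of $H_{n-1}$, for the half graph, and for all bipartite graphs with a finite side, and it is shown to fail for $K_{\omega,\omega}$ \cite[Theorems 4.7, 5.3, 5.4 and Observation 5.2]{LASW}. Whether it holds for all subgraphs of the half graph was left open \cite[Problem 7.5]{LASW}.

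Our first main result, proved in Section \ref{balsec}, contains all of these. Call an $m$-coloured graph $G$ \emph{admissible} if it is $K_n$-free and there is an $i<m$ so that $V(G)\setm A_i$ is independent and contains only finitely many neighbours of each vertex of $G$.

\begin{repA}
Let $n\ge3$ and $m\ge 2$. The following are equivalent for an $m$-coloured graph $G$:
\begin{enumerate}
\item $H_n\barr(G)^1_r$ for some $r$;
\item $H_n\barr(G)^1_r$ for all $r\ge\dr(n,m-1)+1$;
\item $G$ is admissible.
\end{enumerate}
\end{repA}

So the number of colours that guarantees an independent set already guarantees every graph that can be guaranteed at all. The bound is sharp (Proposition \ref{sharp}). Since $\dr(n,1)=1$, we obtain the following.

\begin{repB}
Let $n\geq 3$ and let $G$ be a countable graph with vertex partition $A,B$. Then $H_n\barr(G)^1_2$ if and only if $G$ is $K_n$-free and one of $A,B$ is independent and contains only finitely many neighbours of each vertex. In particular, the relation holds for every subgraph of the half graph.
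\end{repB}

The other part is unrestricted here: it can be a copy of $H_n$.

\medskip

Next, we ask for more. Theorem \ref{char} lets us discard all but $m$ of the colours. What is unavoidable if all $r$ colours have to be kept? The complete answer would be a list of the minimal balanced $r$-colourings of $H_n$ under colour preserving embeddings, and this is our second main result. In Section \ref{basissec} we attach a balanced $r$-colouring $M_D^\chi$ of $H_n$ to every \emph{$r$-scheme} $(D,\chi)$. Here $D$ is a digraph on a subset $J$ of the colours with no transitive tournament of size $n$, and $\chi$ maps a certain finite set, which depends only on $n$ and $D$, onto the colours outside $J$. There are finitely many $r$-schemes.

\begin{repC}
Let $n\ge3$ and $r\ge1$.
\begin{enumerate}
\item Every balanced $r$-colouring of $H_n$ contains a copy of $M_D^\chi$ for some $r$-scheme $(D,\chi)$.
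\item If a balanced $r$-colouring of $H_n$ embeds into $M_D^\chi$, then it contains a copy of $M_D^\chi$.
\item If $M_{D'}^{\chi'}$ embeds into $M_D^\chi$, then $(D',\chi')=(D,\chi)$.
\end{enumerate}
\end{repC}

There are $2$ minimal colourings for $r=2$ and $12$ for $r=3$, and in each of them all classes but one are independent. One might expect this to continue, but it fails for every $r\ge4$: there are minimal colourings in which two different classes contain copies of $H_n$ (Corollary \ref{count}).

\medskip

Let us comment on the proofs. In Section \ref{framesec} we use ultrafilters to bring the sparse classes into a standard form, described by a digraph as in \cite{ER,LASW}. In Sections \ref{ranksec} and \ref{embsec} we build embeddings by reserving auxiliary neighbours which force the colours of later vertices. This device, and the use of ranks of types, come from the indivisibility proofs \cite{KR,ES,S20}. Sorting vertices by chains of ranks, and showing that certain chains cannot be avoided, is in the spirit of Sauer's canonical partitions \cite{S03} and of the work of M. Balko et al.\ on big Ramsey degrees \cite{B}. Those theorems allow a copy to lose a colour altogether, while we have to keep every colour. Our arguments do not depend on them, nor on the indivisibility of $H_n$. We finish with some open problems in Section \ref{probsec}.

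\subsection{Notations}
Throughout, $n\ge3$ is fixed, and a natural number $t$ is identified with $\{0,\dots,t-1\}$. Copies and embeddings are always induced, and we identify a set of vertices with the subgraph it induces. We write $N(v)$ for the neighbourhood of $v$ and $\cl(P)$ for the size of the largest clique in $P$. In an ordered graph, $N^-(v)$ is the set of neighbours of $v$ that precede $v$. The colour classes of an $r$-colouring are $V_0,\dots,V_{r-1}$.

Digraphs have no loops, but both $j\to k$ and $k\to j$ may be arcs. A \emph{transitive tournament of size $n$} is a sequence $j_1,\dots,j_n$ with $j_a\to j_b$ for all $a<b$. Adding an isolated vertex shows that $\dr(n,m+1)\ge\dr(n,m)+1$.

\section{Finding frames in $H_n$}\label{framesec}

We use two known facts.
\begin{enumerate}
\item \emph{The extension property} \cite{H}: if $P\subseteq B\subseteq V(H_n)$ are finite and $P$ is $K_{n-1}$-free, then infinitely many vertices $v$ satisfy $N(v)\cap B=P$. This characterizes $H_n$ among countable $K_n$-free graphs.
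\item \emph{Folkman's theorem} \cite{F}: for every $s$ there is a finite $K_n$-free graph whose vertex set is not the union of $s$ many $K_{n-1}$-free sets.
\end{enumerate}

Call a set of vertices \emph{thin} if it is a finite union of $K_{n-1}$-free sets. Finite sets, independent sets and neighbourhoods in $H_n$ are thin. By Folkman's theorem, a copy of $H_n$ is not.

\begin{lemma}\label{avoid}
For every thin $Z\subseteq V(H_n)$ there is a finite set $F$ with the following property. If $P\subseteq B$ are finite, $P$ is $K_{n-1}$-free and $P\cap F=\emptyset$, then infinitely many $v\notin Z$ satisfy $N(v)\cap B=P$.
\end{lemma}

\begin{proof}
As $B$ can be enlarged, it is enough to find one such $v\notin Z\cup B$ for each pair $P,B$. Suppose that no $F$ works. By Folkman's theorem, there is a finite $K_n$-free graph $\Gamma$ which does not embed into $Z$. For each $a\in V(\Gamma)$ in turn, choose a pair $P_a\subseteq B_a$ for which there is no such $v$, with $P_a$ disjoint from the sets $P_{a'}$ chosen earlier.

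Let $B=\bigcup_aB_a$. Add a disjoint copy of $\Gamma$ to $B$, joining $a$ to exactly the vertices of $P_a$. A clique with two vertices in $\Gamma$ has no vertex in $B$, so the resulting graph is $K_n$-free. By the extension property, it embeds into $H_n$ by a map fixing $B$ pointwise. The image of each $a$ must lie in $Z$, so $\Gamma$ embeds into $Z$, a contradiction.
\end{proof}

\begin{dfn}
A \emph{pattern} is a digraph $D$ on a finite set $J$ with no transitive tournament of size $n$. A \emph{$D$-graph} is a $K_n$-free graph, ordered in type at most $\omega$ and partitioned into (possibly empty) sets $W$ and $X_j$ for $j\in J$, so that whenever $u<v$ and $v\in X_k$,
$$uv\text{ is an edge}\iff u\in X_j\text{ for some }j\to k.$$
We let $X=\bigcup_jX_j$, and write $W(G)$ and $X_j(G)$ if the $D$-graph needs to be named.
\end{dfn}

Thus each $X_j$ is independent, and a clique whose last vertex is in $X$ lies entirely in $X$. The classes of the vertices of such a clique form a transitive tournament in $D$. Hence a finite $D$-graph can be extended by a new last vertex in any $X_j$. It can also be extended by a new last vertex in $W$ with any $K_{n-1}$-free neighbourhood. Subsets of a $D$-graph are $D$-graphs with the inherited order and partition.

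\begin{dfn}
Let $M$ be an infinite $D$-graph, with its vertices identified with $\NN$ in order. A \emph{condition} is a pair $(P,t)$ where $t\in\NN$ and $P\subseteq t$ is $K_{n-1}$-free. A vertex $w$ \emph{realizes} $(P,t)$ if $w\in W$, $w\ge t$ and $N(w)\cap t=P$. We call $M$ a \emph{frame} if every $X_j$ is infinite and every condition is realized.
\end{dfn}

Frames can be built for any pattern by adding vertices one at a time. As a graph, every frame is isomorphic to $H_n$. We now show that frames can be found with the sets $X_j$ in prescribed places.

\begin{prop}\label{frame}
Let $\mc U_j$, for $j\in J$, be finitely many nonprincipal ultrafilters on $V(H_n)$, and define $D$ by
$$j\to k\iff\{x:N(x)\in\mc U_k\}\in\mc U_j.$$
Then $D$ is a pattern. Moreover, given sets $Y_j\in\mc U_j$, a thin set $Z$ and finitely many non-thin sets $T_i$, there is a frame $M\subseteq H_n$ for $D$ so that
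\begin{enumerate}
\item $X_j\subseteq Y_j$ for all $j\in J$, and $W\cap Z=\emptyset$;
\item each $T_i$ contains infinitely many $w\in W$ with no earlier neighbour in $M$.
\end{enumerate}
The order of $M$ can be made to agree with any finitely many given enumerations of $H_n$.
\end{prop}

\begin{proof}
Let $Y_j'$ be the set of $x\in Y_j$ so that, for all $k\in J$, we have $N(x)\in\mc U_k$ iff $j\to k$. Then $Y_j'\in\mc U_j$. Suppose that $j_1,\dots,j_n$, not necessarily distinct, satisfy $j_a\to j_b$ for all $a<b$. We can successively pick $x_b\in Y'_{j_b}\cap\bigcap_{a<b}N(x_a)$, as this set is in $\mc U_{j_b}$. This gives a $K_n$. So $D$ has no loops and is a pattern.

The set $Z_j=\{v:N(v)\in\mc U_j\}$ is $K_{n-1}$-free, since any finitely many of its elements have a common neighbour. Apply Lemma \ref{avoid} to $Z'=Z\cup\bigcup_jZ_j$ to get $F$. Take a frame $G$ for $D$ in which infinitely many vertices of $W$ have no earlier neighbour, and assign infinitely many of these to each $T_i$. We define an embedding $f:G\to H_n\setm F$ vertex by vertex, with $f[X_j]\subseteq Y_j'$ and $f[W]\cap Z'=\emptyset$.

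If $v\in X_k$, then an earlier vertex $u$ is adjacent to $v$ iff $N(f(u))\in\mc U_k$. So the suitable images of $v$ form a set in $\mc U_k$. If $v$ is assigned to $T_i$, we choose $f(v)\in T_i$ outside the thin set $Z'\cup F\cup\bigcup_{u<v}N(f(u))$. For any other $v\in W$, Lemma \ref{avoid} provides the image. In each case there are infinitely many choices, so we can make $f$ increasing with respect to all the given enumerations. Let $M=f[G]$.
\end{proof}

\section{General properties of ranks and routes}\label{ranksec}

Fix a pattern $D$ on $J$. We need to record how a finite set of neighbours restricts the further neighbours that a vertex can have.

Let $P$ be a finite $D$-graph and let $\sigma=j_1\dots j_e$ be a word over $J$. We write $P\sigma$ for the $D$-graph obtained by appending vertices of $X_{j_1},\dots,X_{j_e}$ to $P$, in this order. The \emph{word} of a finite subset of $X$ lists the classes of its vertices in increasing order. If such a set $K$ has word $\sigma$ and lies above $P$ in some $D$-graph, then $P\cup K$ is a copy of $P\sigma$.

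The \emph{rank} of $P$ is the function $\rho_P(\sigma)=\cl(P\sigma)$. The \emph{level} $|\rho|$ of a rank is its value on the empty word, so $|\rho_P|=\cl(P)$. Considering the last vertex of a clique, we see that
\begin{equation}\label{rank}
\rho_P(\sigma)=\max\{\cl(P),\ \cl((P\cap X)\sigma)\}.
\end{equation}
So $\rho_P$ is determined by $\cl(P)$ and by the subsets of $J$ that occur as the set of classes of a clique in $P\cap X$. In particular, there are finitely many ranks. For $j\in J$ and a new symbol $*$, let
$$(\rho\cdot j)(\sigma)=\rho(j\sigma),\qquad(\rho\cdot *)(\sigma)=\max\{|\rho|+1,\rho(\sigma)\}.$$
Appending a vertex of $X_j$ changes the rank from $\rho$ to $\rho\cdot j$. By \eqref{rank}, appending a vertex of $W$ changes it to $\rho\cdot*$ if the clique number grows, and \emph{leaves it unchanged otherwise}. These operations increase a rank pointwise (weakly), and raise the level by at most one. Also $\rho\cdot j\cdot j=\rho\cdot j$, since two consecutive vertices of $X_j$ appended before a word are nonadjacent and have the same neighbours.

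\begin{dfn}\label{follow}
A \emph{route} is a sequence $\pi=(\rho_0,\dots,\rho_k)$ of distinct ranks so that $\rho_0=\rho_\emptyset$, $|\rho_k|=n-2$, and each $\rho_{a+1}$ is $\rho_a\cdot x$ for some $x\in J\cup\{*\}$.

Let $S=\{s_1<\dots<s_\ell\}$ be a finite $D$-graph and let $S_i=\{s_1,\dots,s_i\}$. We say that $S$ \emph{follows} $\pi$ if there are indices $0=\tau_0\le\dots\le\tau_\ell\le k$, called an \emph{alignment}, so that for all $i\le\ell$
\begin{enumerate}[(a)]
\item $\rho_{\tau_i}(\sigma)=\cl(S_i\sigma)$ whenever $\sigma$ is the word of a (possibly empty) subset of $(S\setm S_i)\cap X$;
\item $\rho_{\tau_i}\cdot j=\rho_{\tau_i}$ if $i\geq 1$ and $s_i\in X_j$.
\end{enumerate}
Let $\mc I_\pi$ be the class of finite $D$-graphs that follow $\pi$. A \emph{kind} of $D$ is a class $\mc I_\pi$ which is maximal under inclusion among these classes.
\end{dfn}

There are finitely many routes, hence finitely many kinds. By (a), all members of $\mc I_\pi$ are $K_{n-1}$-free.

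\begin{obs}\label{routes}
Let $S$ be a finite $K_{n-1}$-free $D$-graph.
\begin{enumerate}
\item $S$ follows some route, and so belongs to some kind.
\item If $S\subseteq W$, then $S$ follows every route.
\item If $D$ has no arcs, then there is exactly one route.
\item If $j\to k\to j$ in $D$, then $D$ has at least two kinds.
\end{enumerate}
\end{obs}

\begin{proof}
(1) List the ranks of $S_0,\dots,S_\ell$ without repetitions, and then apply $*$ until the level is $n-2$. Let $\tau_i$ be the position of the rank of $S_i$. Then (a) is clear and (b) follows from $\rho\cdot j\cdot j=\rho\cdot j$.

(2) Let $\tau_i$ be the first index of level $\cl(S_i)$.

(3) In this case a rank is determined by its level, by \eqref{rank}.

(4) Suppose that a route is followed by a single vertex of $X_j$. Then it contains a rank $\rho$ of level $1$ with $\rho\cdot j=\rho$. So $\rho(j)=1$ and $\rho(k)=\rho(jk)\ge2$. If the route is also followed by a single vertex of $X_k$, then it contains a rank $\rho'$ with $\rho'(k)=1$ and $\rho'(j)\ge2$. This is impossible, as the ranks on a route are pointwise comparable. Now use (1).
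\end{proof}

\section{Embeddings along routes}\label{embsec}

Fix a frame $M$ for $D$ and a route $\pi=(\rho_0,\dots,\rho_k)$. A condition $(P',t')$ \emph{extends} $(P,t)$ if $t'\ge t$ and $P'\cap t=P$. A vertex that realizes an extension of $p$ realizes $p$ as well. We call $(P,t)$ an \emph{$a$-condition} if $\rho_P=\rho_a$. An \emph{$a$-extension} is an extension which is an $a$-condition.

\begin{dfn}
For $U\subseteq W$ and an $a$-condition $p$, we define when $U$ is \emph{large at} $p$ by downward induction on $a$.
\begin{itemize}
\item For $a=k$: every $k$-extension of $p$ is realized by a vertex of $U$.
\item For $a<k$: every $a$-extension of $p$ has an $(a+1)$-extension at which $U$ is large.
\end{itemize}
We say that $U$ is \emph{$\pi$-large} if it is large at $(\emptyset,t)$ for some $t$.
\end{dfn}

\begin{lemma}\label{large}
Let $p$ be an $a$-condition.
\begin{enumerate}
\item $W$ is large at $p$.
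\item If $U$ is large at $p$, then $U$ is large at every $a$-extension of $p$, and at some $b$-extension of $p$ whenever $a\le b\le k$. Also, some vertex of $U$ realizes $p$.
\item If $U$ is large at $p$ and is split into finitely many parts, then one part is large at some $a$-extension of $p$.
\end{enumerate}
In particular, every finite partition of $W$ has a $\pi$-large part.
\end{lemma}

\begin{proof}
(1) It suffices to find an $(a+1)$-extension of any $a$-condition $(P,t)$ with $a<k$. If $\rho_{a+1}=\rho_a\cdot j$, add a vertex of $X_j$ above $t$. If $\rho_{a+1}=\rho_a\cdot*$, add a vertex realizing $(P,t)$.

(2) This is immediate from the definition.

(3) We may assume that there are two parts $U_0,U_1$, and that $U_0$ is not large at $p$. We use downward induction on $a$. If $a=k$, then some $k$-extension $q$ of $p$ is not realized in $U_0$. No extension of $q$ is realized in $U_0$ either, so $U_1$ is large at $q$.

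If $a<k$, take an $a$-extension $q$ of $p$ which has no $(a+1)$-extension where $U_0$ is large. Any $a$-extension of $q$ has an $(a+1)$-extension where $U$ is large. By induction, it has a further $(a+1)$-extension where $U_0$ or $U_1$ is large, and this must be $U_1$. So $U_1$ is large at $q$.
\end{proof}

We will often use (2) in the following form: largeness at $(P,t)$ survives raising $t$, and it survives adding a new last vertex $y\ge t$ to $P$ if this does not change the rank. The next lemma is our main tool.

\begin{lemma}\label{embed}
Let $M$ be a frame for $D$ and let $G$ be a $D$-graph. Suppose that each $w\in W(G)$ is assigned a set $U_w\subseteq W(M)$, from a finite family of sets, so that one of the following holds:
\begin{enumerate}[(i)]
\item $N^-(w)$ follows a route $\pi_w$ and $U_w$ is $\pi_w$-large;
\item $N^-(w)=\emptyset$ and $U_w$ contains infinitely many vertices with no earlier neighbour in $M$.
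\end{enumerate}
Then there is an embedding $f:G\to M$ with $f[X_j(G)]\subseteq X_j(M)$ for all $j\in J$ and $f(w)\in U_w$ for all $w\in W(G)$.
\end{lemma}

\begin{proof}
Let the vertices of $G$ be $0,1,\dots$ in order. Call $w\in W(G)$ \emph{active} if (i) holds, and fix an alignment $\tau^w$ of $N^-(w)$ with $\pi_w$. For $t\le w$, let
$$S_t(w)=N(w)\cap t,\qquad a_t(w)=\tau^w_{|S_t(w)|}.$$
The \emph{history} $h_t(w)$ consists of $U_w$, $\pi_w$, $S_t(w)$ and the sequence $(a_s(w))_{s\le t}$. For each $t$ there are only finitely many histories, and $h_t(w)$ determines $h_s(w)$ for $s\le t$.

We construct an increasing map $f$. Before step $t$, we will have embedded the vertices $u<t$ below some bound $b_t$. For each active $w\ge t$ we will also have a set $P_t(w)\subseteq b_t$, depending only on $h_t(w)$, so that
\begin{enumerate}[(A)]
\item for $u<t$, we have $f(u)\in P_t(w)$ iff $u\in S_t(w)$;
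\item $(P_t(w),b_t)$ is an $a_t(w)$-condition for the route $\pi_w$, and $U_w$ is large at it.
\end{enumerate}
To start, let $P_0(w)=\emptyset$ and take $b_0$ large enough.

In step $t$, we first set $b=b_t$ and go through the histories $h=h_{t+1}(w)$ of the active neighbours $w>t$ of $t$. For each such $h$, use Lemma \ref{large} (2) to extend $(P_t(w),b)$ to an $a_{t+1}(w)$-condition $(P_t(w)\cup B_h,b')$ at which $U_w$ is large, and then replace $b$ by $b'$. The sets $B_h$ lie in pairwise disjoint intervals. We call their elements \emph{auxiliary}.

Next, with the final value of $b$, we choose $f(t)\ge b$. If $t\in X_j(G)$, take any such vertex of $X_j(M)$. If $t$ is active, take a vertex of $U_t$ that realizes $(P_t(t),b)$. Otherwise, take a vertex of $U_t$ with no earlier neighbour. By (A) and the definition of $D$-graphs, $f$ is still an embedding. Let $b_{t+1}=f(t)+1$, and for active $w>t$ let
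$$P_{t+1}(w)=\begin{cases}P_t(w)\cup B_{h_{t+1}(w)}\cup\{f(t)\}&\text{if }t\in N(w),\\ P_t(w)&\text{otherwise.}\end{cases}$$
The construction has the following feature.
\begin{itemize}
\item[($\dagger$)] Suppose that $y\in B_h$ was chosen in step $s-1$, that $v\in W(G)$ satisfies $s-1\le v\le t$, and that $f(v)$ is adjacent to $y$. Then $v\ge s$, $v$ is active, and $h_s(v)=h$.
\end{itemize}
Indeed, $y$ was below the bound $b$ when $f(v)$ was chosen, so $v$ is active and $y\in P_v(v)$. The only way for $y$ to enter this set is through $B_h$.

Clearly (A) is preserved. For (B), we have to show that if $t\in N(w)$, then adding $f(t)$ to $P_t(w)\cup B_{h_{t+1}(w)}$ does not change the rank. If $t\in X(G)$, this is Definition \ref{follow} (b). Suppose that $t\in W(G)$. By Definition \ref{follow} (a), the level before adding $f(t)$ is $\cl(S_{t+1}(w))$. So, by \eqref{rank}, the following claim finishes the proof.

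\begin{tclaim}
If $K\subseteq P_{t+1}(w)$ is a clique containing $f(t)$, then $|K|\le\cl(S_{t+1}(w))$.
\end{tclaim}

This is clear if $K$ has no auxiliary vertex. Otherwise, let $y$ be the last one, chosen in step $s-1$. Applying ($\dagger$) to $v=t$ gives $s\le t$. Write
$$K=K_0\cup f[K_X]\cup f[K_W],$$
where $K_0=K\cap b_s\subseteq P_s(w)$, and $K_X\subseteq X(G)$ and $K_W\subseteq W(G)$ are subsets of $S_{t+1}(w)\setm S_s(w)$. Let $\sigma$ be the word of $K_X$. By (B) at stage $s$ and Definition \ref{follow} (a),
$$|K_0|+|K_X|\le\cl(P_s(w)\sigma)=\cl(S_s(w)\sigma)=\cl(S_s(w)\cup K_X).$$
By ($\dagger$), each $v\in K_W$ satisfies $h_s(v)=h_s(w)$, and so is adjacent to every vertex of $S_s(w)$. Moreover, $K_X\cup K_W$ is a clique. Hence we can add $K_W$ to a largest clique of $S_s(w)\cup K_X$, and we obtain a clique of size at least $|K|$ in $S_{t+1}(w)$.
\end{proof}

\begin{cor}\label{nonthin}
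Every $\pi$-large set contains a copy of $H_n$, and so is not thin.
\end{cor}

\begin{proof}
Any enumeration of $H_n$ is a $D$-graph with $X=\emptyset$. Apply Observation \ref{routes} (2) and Lemma \ref{embed}.
\end{proof}

\section{Balanced embeddings in $H_n$}\label{balsec}

We are ready to characterize the unavoidable coloured graphs.

\begin{theorem}\label{char}
Let $n\ge3$ and $m\ge 2$. The following are equivalent for an $m$-coloured graph $G$:
\begin{enumerate}
\item $H_n\barr(G)^1_r$ for some $r$;
\item $H_n\barr(G)^1_r$ for all $r\ge\dr(n,m-1)+1$;
\item $G$ is admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
It is clear that (2) implies (1). Assume (1). Take a frame for the pattern on $\{1,\dots,r-1\}$ with no arcs, give colour $j$ to $X_j$, and give colour $0$ to $W$. This is a balanced colouring of $H_n$. The set $X$ is independent, and all neighbours in $X$ of a vertex precede that vertex. In a copy of $G$ as in (1), all but at most one of the parts lie in $X$. So $G$ is admissible.

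Now assume (3), say with $A=V(G)\setm A_0$ independent and containing finitely many neighbours of each vertex. Run through an enumeration of $G$, and list each vertex not yet listed immediately after those of its neighbours in $A$ that are not yet listed. This orders $G$ in type at most $\omega$ so that no vertex of $A$ has an earlier neighbour.

Fix a balanced $r$-colouring of $H_n$ with $r\ge\dr(n,m-1)+1$. Let $L$ be the set of colours whose classes are not thin, and let $\ell=|L|\ge1$. For each colour $j\notin L$ pick a nonprincipal ultrafilter $\mc U_j\ni V_j$. These define a pattern on $r-\ell$ vertices, by Proposition \ref{frame}. If $\ell<m$, then
$$r-\ell\ge\dr(n,m-1)-(\ell-1)\ge\dr(n,m-\ell),$$
so this pattern has an independent set $J$ of size $m-\ell$. If $\ell\ge m$, let $J=\emptyset$. In both cases $|J\cup L|\ge m$.

Apply Proposition \ref{frame} to the ultrafilters $\mc U_j$ for $j\in J$, with $Y_j=V_j$, $Z=\emptyset$ and $T_i=V_i$ for $i\in L$. We get a frame $M$ for a pattern $D$ with no arcs, so there is a unique route $\pi$. By Lemma \ref{large}, there is a colour $i_0$ so that $V_{i_0}\cap W(M)$ is $\pi$-large. By Corollary \ref{nonthin}, $i_0\in L$. Pick distinct colours $i_1,\dots,i_{m-1}\in(J\cup L)\setm\{i_0\}$.

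Make $G$ into a $D$-graph by putting $A_e$ into $X_{i_e}$ if $i_e\in J$, and into $W$ if $i_e\in L$. In the latter case, let $U_w=V_{i_e}\cap W(M)$ for $w\in A_e$. The vertices of $A_0$ satisfy (i) of Lemma \ref{embed}, by Observation \ref{routes} (1), and the other vertices of $W(G)$ satisfy (ii). The lemma gives an embedding that maps each $A_e$ into $V_{i_e}$.
\end{proof}

\begin{cor}\label{two}
Let $n\geq 3$ and let $G$ be a countable graph with vertex partition $A,B$. Then $H_n\barr(G)^1_2$ if and only if $G$ is $K_n$-free and one of $A,B$ is independent and contains only finitely many neighbours of each vertex. In particular, the relation holds for every subgraph of the half graph.
\end{cor}

\begin{proof}
Take $m=2$ in Theorem \ref{char}. The half graph has edges $(0,k)(1,\ell)$ for $k<\ell$, so each vertex has finitely many neighbours in the independent set $\{0\}\times\NN$.
\end{proof}

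The colouring used in \cite[Section 4]{LASW} for edgeless graphs shows that the bound is exact for many other graphs too. We include the argument.

\begin{prop}\label{sharp}
Suppose that $G$ is admissible, as witnessed by $i=0$, and that all its parts are infinite. If $G$ is edgeless or $A_0$ spans an edge, then $H_n\barr(G)^1_r$ fails for all $r\le\dr(n,m-1)$.
\end{prop}

\begin{proof}
Take a pattern on $\{1,\dots,r-1\}$ with no independent set of size $m-1$. In a frame for it, colour $X_j$ with $j$ and $W$ with $0$. In a copy of $G$, some $m-1$ parts with independent union would go into distinct sets $X_j$. But if $j\to k$, then there is an edge between any infinite subset of $X_j$ and any infinite subset of $X_k$.
\end{proof}

\section{Finding the exact list of minimal colourings}\label{basissec}

For each pattern $D$, fix a frame $M_D$ in which every $w\in W$ carries a \emph{label}, which is a kind containing $N^-(w)$, so that the following holds. For every finite set $P$ of vertices and every kind $\mc K$ containing $P$, infinitely many $w\in W$ have $N^-(w)=P$ and label $\mc K$. Such a frame is obtained by adding vertices one at a time, using Observation \ref{routes} (1).

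\begin{dfn}
An \emph{$r$-scheme} is a pair $(D,\chi)$, where $D$ is a pattern on a set $J\subseteq r$ and $\chi$ maps the set of kinds of $D$ onto $r\setm J$. We obtain $M_D^\chi$ from $M_D$ by giving colour $j$ to the vertices of $X_j$, and colour $\chi(\mc K)$ to the vertices with label $\mc K$.
\end{dfn}

This is a balanced $r$-colouring of $H_n$. By Observation \ref{routes} (2), the vertices with any given label contain a copy of $H_n$. So $J$ is exactly the set of colours whose classes are independent. Embeddings between colourings are required to preserve colours, but not orders or labels.

\begin{theorem}\label{basis}
Let $n\ge3$ and $r\ge1$.
\begin{enumerate}
\item Every balanced $r$-colouring of $H_n$ contains a copy of $M_D^\chi$ for some $r$-scheme $(D,\chi)$.
\item If a balanced $r$-colouring of $H_n$ embeds into $M_D^\chi$, then it contains a copy of $M_D^\chi$.
\item If $M_{D'}^{\chi'}$ embeds into $M_D^\chi$, then $(D',\chi')=(D,\chi)$.
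\end{enumerate}
\end{theorem}

For (2) and (3), we need to know that no kind can be lost by passing to a smaller frame.

\begin{lemma}\label{persist}
Let $G$ be a $D$-graph and let $M\subseteq G$ be a frame with the inherited order and partition. Suppose that $U\subseteq W(M)$ is $\pi$-large in $M$, and that $N_G^-(w)$ follows the route $\pi'$ for every $w\in U$. Then $\mc I_\pi\subseteq\mc I_{\pi'}$.
\end{lemma}

\begin{proof}
Let $\pi=(\rho_0,\dots,\rho_k)$. Conditions and largeness will always refer to $M$ and $\pi$. We first show that a large set cannot have too many common neighbours in $G$.

\begin{tclaim}\label{common}
Let $U'$ be large at the $a$-condition $(P,t)$. Let $Q$ be a set of vertices of $G$ that precede the vertex $t$ of $M$ and are adjacent to all of $U'$. Let $\sigma=j_1\dots j_e$, and suppose that there are $a\le a_1\le\dots\le a_e\le k$ with $\rho_{a_i}\cdot j_i=\rho_{a_i}$ for all $i$. Then $\cl(Q\sigma)\le\rho_a(\sigma)$.
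\end{tclaim}

\begin{proof}
Let $s=\rho_a(\sigma)$ and $d=n-1-s$. We may assume that $d\ge1$, as $Q\sigma$ is $K_n$-free. Take $d$ copies of $(P,t)$. We extend them one at a time, always adding vertices above all those used so far and keeping $U'$ large. For $i=1,\dots,e$, first extend each copy to an $a_i$-condition, and then add one common vertex $x_i\in X_{j_i}(M)$ to all the copies. The latter does not change the ranks. Finally, extend each copy to a $k$-condition.

We obtain $k$-conditions $(P_1,b),\dots,(P_d,b)$ at which $U'$ is large. Each $P_i$ contains $C=P\cup\{x_1,\dots,x_e\}$, and any two of them meet exactly in $C$. Note that $\cl(C)=s$.

Now choose $w_1<\dots<w_d$ in $U'$ so that $w_i$ realizes $(P_i\cup\{w_1,\dots,w_{i-1}\},b_i)$, where $b_1=b$ and $b_i=w_{i-1}+1$ for $i>1$. To see that this is possible, consider a clique in $P_i\cup\{w_1,\dots,w_{i-1}\}$ containing one of the $w_{i'}$. It lies in $C\cup\{w_1,\dots,w_{i-1}\}$, so its size is at most $s+d-1=n-2$. By \eqref{rank}, the pair in question is therefore a $k$-extension of $(P_i,b)$, and it is realized in $U'$.

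The vertices $w_1,\dots,w_d$ form a clique. They are adjacent to all of $Q\cup\{x_1,\dots,x_e\}$, which is a copy of $Q\sigma$. Hence $\cl(Q\sigma)+d\le n-1$.
\end{proof}

Let $S=\{s_1<\dots<s_\ell\}$ follow $\pi$ with alignment $\tau$. We construct vertices $y_1<\dots<y_\ell$ of $M$ forming a copy of $S$, sets $U=U_0\supseteq\dots\supseteq U_\ell$, and successively extending $\tau_i$-conditions $p_i$ so that $U_i$ is large at $p_i$, and $y_1,\dots,y_i$ belong to the first coordinate of $p_i$. Let $p_0$ witness that $U$ is $\pi$-large, and let $Q_0=\emptyset$.

Given $p_{i-1}$, extend it to a $\tau_i$-condition $(P,t)$ at which $U_{i-1}$ is large. If $s_i\in X_j$, let $y_i\ge t$ be any vertex of $X_j(M)$. If $s_i\in W$, let $y_i$ realize the condition $(\{y_{i'}:s_{i'}\in N^-(s_i)\},t)$. Adding $y_i$ to $P$ does not change the rank. In the first case this is Definition \ref{follow} (b). In the second case, any clique through $y_i$ lies in a copy of $S_i$, and $\cl(S_i)=|\rho_{\tau_i}|$ by Definition \ref{follow} (a). So $U_{i-1}$ is large at $(P\cup\{y_i\},y_i+1)$.

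Split the vertices $w\in U_{i-1}$ into finitely many parts according to the set
$$N_G(w)\cap\{v\in V(G):v\le y_i\}.$$
By Lemma \ref{large} (3), some part $U_i$ is large at a further $\tau_i$-extension $p_i$. Let $Q_i$ be the common value of the displayed set on $U_i$. Some vertex of $U_i$ realizes $p_i$, so $y_1,\dots,y_i\in Q_i$. This completes the construction.

Let $\sigma$ be the word of a subset of $(S\setm S_i)\cap X$. By Definition \ref{follow} (b), Claim \ref{common} applies to $U_i$, $p_i$, $Q_i$ and $\sigma$. Hence
\begin{equation}\label{squeeze}
\cl(S_i\sigma)\le\cl(Q_i\sigma)\le\rho_{\tau_i}(\sigma)=\cl(S_i\sigma).
\end{equation}

Finally, take $w\in U_\ell$ realizing $p_\ell$. For $i\geq1$, the set $Q_i$ is the initial segment of $N_G^-(w)$ ending in $y_i$. Let $\tau'$ be an alignment of $N^-_G(w)$ with $\pi'$. We claim that $i\mapsto\tau'_{|Q_i|}$ is an alignment of $S$ with $\pi'$. Property (b) is inherited, because $y_i$ and $s_i$ are in corresponding classes. For (a), the word of a subset of $(S\setm S_i)\cap X$ is also the word of a subset of $(N^-_G(w)\setm Q_i)\cap X$, so (a) for $\tau'$ and \eqref{squeeze} give what we need. Thus $S\in\mc I_{\pi'}$.
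\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
(1) Among the copies of $H_n$ on which the given colouring is balanced, pass to one with the fewest non-thin colour classes. Let $L$ be the set of their colours and let $J=r\setm L$. Pick nonprincipal ultrafilters $\mc U_j\ni V_j$ for $j\in J$. Proposition \ref{frame}, with $Y_j=V_j$, $Z=\emptyset$ and $T_i=V_i$ for $i\in L$, gives a pattern $D$ on $J$ and a frame $M$.

For each kind $\mc K$ fix a route $\pi$ with $\mc I_\pi=\mc K$, and choose a colour $\chi(\mc K)$ so that $V_{\chi(\mc K)}\cap W(M)$ is $\pi$-large. By Corollary \ref{nonthin}, $\ran\chi\subseteq L$. By Lemma \ref{embed}, $M_D$ embeds into $M$ so that $X_j$ goes into $V_j$ and the vertices with label $\mc K$ go into $V_{\chi(\mc K)}$. It remains to show that $\ran\chi=L$.

For each $i\in L\setm\ran\chi$, set aside infinitely many vertices of $W(M_D)$ with no earlier neighbour, still leaving infinitely many vertices with each label. Apply Lemma \ref{embed} again, now sending these vertices into $V_i$ by alternative (ii). The image is a copy of $H_n$ on which the colouring is balanced and every colour class outside $\ran\chi$ is independent. By minimality, $\ran\chi=L$.

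\smallskip

(2) Let $Y\subseteq M_D^\chi$ be a copy of $H_n$ meeting each colour class in an infinite set. Choose nonprincipal ultrafilters $\mc U_j$ on $Y$ with $Y\cap X_j\in\mc U_j$ for $j\in J$. For $x\in X_j$, the set $N(x)\cap X_k$ is cofinite in $X_k$ if $j\to k$, and is finite otherwise. So these ultrafilters define the pattern $D$. Apply Proposition \ref{frame} inside $Y$, with $Y_j=Y\cap X_j$ and $Z=Y\cap X$. We obtain a frame $M\subseteq Y$ whose order and partition are inherited from $M_D$.

Let $\mc K=\mc I_\pi$ be a kind. Partition $W(M)$ according to the labels in $M_D$, and take a $\pi$-large part. By Lemma \ref{persist}, its label includes $\mc K$ as a subclass. As $\mc K$ is maximal, its label is $\mc K$. Lemma \ref{embed} now gives an embedding of $M_D$ into $M$ that preserves the labels and the sets $X_j$, and hence the colours.

\smallskip

(3) Let $Y\subseteq M_D^\chi$ be a copy of $M_{D'}^{\chi'}$. By (2), the two colourings embed into each other, so the same colours have independent classes in both. Thus $D$ and $D'$ have the same vertex set $J$. For $j,k\in J$, a vertex of $Y$ with colour $j$ has infinitely many neighbours of colour $k$ in $Y$ iff $j\to k$ in $D$, and also iff $j\to k$ in $D'$. So $D=D'$.

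Now $Y$ carries two orders and two labellings, one as a subset of $M_D^\chi$ and one as a copy of $M_D^{\chi'}$. Choose the frame $M\subseteq Y$ as in (2), with its order agreeing with both orders. Given a kind $\mc K=\mc I_\pi$, partition $W(M)$ according to the pair of labels and take a $\pi$-large part. Applying Lemma \ref{persist} twice shows that both labels of this part are $\mc K$. Any of its vertices therefore has colour $\chi(\mc K)$ and colour $\chi'(\mc K)$. Hence $\chi=\chi'$.
\end{proof}

So, up to mutual embeddability, the minimal balanced $r$-colourings correspond exactly to the $r$-schemes. Let us look at the first cases.

\begin{cor}\label{count}
For every $n\ge3$, there are exactly $2$ minimal balanced $2$-colourings and $12$ minimal balanced $3$-colourings of $H_n$. In each of them, all classes but one are independent. For every $r\ge4$, there is a minimal balanced $r$-colouring in which two classes contain copies of $H_n$.
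\end{cor}

\begin{proof}
A pattern on at most one vertex has a single kind, by Observation \ref{routes} (3). So for $r\in\{2,3\}$, every $r$-scheme has $|J|=r-1$ and $\chi$ constant. There is one pattern on a single vertex, and there are four on a given pair of vertices. This gives $2\cdot1$ and $3\cdot4$ schemes.

For $r\ge4$, let $D$ consist of two opposite arcs and $r-4$ isolated vertices. By Observation \ref{routes} (4), the kinds of $D$ can be mapped onto the two remaining colours.
\end{proof}

\section{Open problems}\label{probsec}

\subsection{Questions about the number of minimal colourings}
By Theorem \ref{basis}, counting the minimal colourings reduces to counting the kinds of each pattern. Definition \ref{follow} specifies the kinds, but we have no closed formula for their number.

\begin{prob}
Express or estimate the number of kinds of a pattern $D$ in terms of $n$ and $D$. Which patterns have only one kind?
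\end{prob}

\subsection{Problems on other homogeneous graphs}
The bound $\dr(n,m)$ for balanced independent sets in \cite[Theorem 2.2]{LASW} holds for $K_n$-free graphs of any infinite size. Our proofs use countability, both in the choice of ultrafilters and in the finiteness of the set of histories.

\begin{prob}
Assume the continuum hypothesis. Is there an analogue of Theorem \ref{char} for the saturated $K_n$-free graph of size $\aleph_1$ that is elementarily equivalent to $H_n$, when all colour classes are uncountable?
\end{prob}

\begin{prob}
Which countable homogeneous structures with free amalgamation have, for every $r$, a finite list of balanced $r$-colourings as in Theorem \ref{basis}?
\end{prob}

\end{document}
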